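\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PD}{\mathcal{PD}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\FNR}{\mathrm{FNR}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Analysis of Doubly-Regular Group Testing \\ by Shuffling the Defectives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Group testing seeks to find $k$ defective items among $n$ using pooled tests, each of which reports whether its pool contains a defective. Tan, Tan, and Scarlett proved that for $k=\Theta(n^\theta)$, the Definite Defectives (DD) algorithm with a block-structured doubly-regular design succeeds using $(1+\epsilon)\frac{\max\{\theta,1-\theta\}}{\log^2 2}k\log n$ tests. We give a short proof of this theorem that uses only a symmetry of the design, two expectations, and Markov's inequality. The symmetry is that the defectives can be shuffled independently in each block without changing any test outcome. The resulting finite-size bound also gives their guarantees for the linear regime and for size-constrained tests. For the latter setting, we add a short proof of a converse that strengthens theirs.
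\end{abstract}

\section{Introduction}

Group testing is the task of locating $k$ defectives in a population of $n$ items by means of $T$ pooled tests, where a test reveals only whether its pool contains a defective. Its theory and applications are surveyed in \cite{Ald19}.

When all pools must be chosen in advance, the best guarantees come from random designs. A design is \emph{doubly-regular} if it fixes both the size of the tests and the number of tests per item, and a natural way to build one is to stack independent random partitions of the items \cite{Bro20}. Tan, Tan, and Scarlett \cite{TTS} analyzed this design under the Definite Defectives (DD) algorithm \cite{Ald14}. Their main theorem shows that it matches the guarantee known for DD under the near-constant tests-per-item design \cite{Joh19}.

The difficulty is that the partitions interact through the decoder: whether a non-defective obstructs a defective in one partition depends on all of the others. In \cite{TTS}, this is handled by a concentration bound for each partition, which rests on a covariance calculation, and by a conditioning argument that restores independence. In this paper, we replace both with one observation. Permuting the defectives within a partition changes neither the test outcomes nor the set of items that they clear, so each partition can be given its own independent permutation. The complete proof of the main theorem consists of Lemma~\ref{lem:main} and the calculation in Section~\ref{sec:sub}.

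\subsection{Problem Setup}

The defective set $\K$ is uniformly distributed over the $k$-subsets of $[n]=\{1,\dots,n\}$. A non-adaptive design $\X$ is a list of $T$ subsets of $[n]$, called tests, chosen independently of $\K$. A test is positive if it intersects $\K$, and negative otherwise. A decoder forms an estimate $\widehat\K$ from the design and the outcomes. Following \cite{TTS}, we consider three settings:
\begin{itemize}
\item \textbf{Unconstrained sub-linear:} Here $k=\Theta(n^\theta)$ with $\theta\in(0,1)$, and the criterion is the error probability $P_e=\PP[\widehat\K\ne\K]$.
\item \textbf{Linear:} Here $k=pn$ with $p\in(0,1)$, and the criterion is the false-negative rate $\FNR=\E[|\K\setminus\widehat\K|]/k$.
\item \textbf{Size-constrained sub-linear:} Here $k=\Theta(n^\theta)$, no test may hold more than $\rho=\Theta((n/k)^\beta)$ items for some $\beta\in(0,1)$, and the criterion is $P_e$. We write $a=(1-\theta)(1-\beta)$, so that $k\rho/n=\Theta(n^{-a})$.
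\end{itemize}

\textbf{Notation.} Logarithms are natural. Asymptotic statements refer to $n\to\infty$, with $\theta$, $\beta$, $p$, and $\epsilon$ held fixed.

\subsection{Related Work}

The DD algorithm \cite{Ald14} has two stages:
\begin{enumerate}
\item Form the set $\PD$ of \emph{possible defectives}, namely, the items that lie in no negative test.
\item Output each item that is the only member of $\PD$ in at least one test.
\end{enumerate}
We have $\K\subseteq\PD$, and any test that meets $\PD$ contains a defective. Hence, DD outputs only defectives.

\subsubsection{Unconstrained Sub-Linear Regime}
Johnson, Aldridge, and Scarlett \cite{Joh19} showed that $(1+\epsilon)\frac{\max\{\theta,1-\theta\}}{\log^2 2}k\log n$ tests suffice for DD under the near-constant tests-per-item design. For $\theta\ge\frac12$, no non-adaptive scheme has a better constant \cite{Coj20}. The proof in \cite{Joh19} establishes concentration for the number of tests covered by the defectives, and then works through a chain of conditional distributions. Later analyses of DD build on its estimates \cite{Bay22,McM25}. Doubly-regular designs were studied by statistical physics methods in \cite{Mez08}. For the stacked design, the only earlier proof of the above bound that we know of is that of \cite{TTS}.

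\subsubsection{Linear Regime}
Exact recovery requires essentially $n$ tests \cite{Ald18,Bay22}, which motivates approximate recovery. The stacked design was used for two-stage testing in \cite{Bro20,Ald20}, and its FNR under DD was bounded in \cite{TTS}. An ensemble-average analysis of DD on sparse pooling graphs appears in \cite{Ben25}.

\subsubsection{Size-Constrained Sub-Linear Regime}
Gandikota \emph{et al.} \cite{Gan19} showed that the required number of tests has order $n/\rho$, and Gebhard \emph{et al.} \cite{Geb22} found the constant when $\rho$ is bounded. For $\beta\in(0,1)$, the results of \cite{TTS} are as follows:
\begin{itemize}
\item \textbf{Achievability:} DD succeeds with $rn/\rho$ tests if the integer $r$ satisfies
\begin{equation}\label{eq:old_ach}
r>\frac{\theta}{a}\ \text{ and }\ r\ge\frac{2-\beta}{1-\beta}\quad\big(\theta\ge\tfrac12\big),
\qquad\qquad
r\ge\frac{1-\theta\beta}{a}\quad\big(\theta<\tfrac12\big).
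\end{equation}
\item \textbf{Converse:} Every scheme with at most $(1-\epsilon)rn/\rho$ tests has $P_e\to1$, where
\begin{equation}\label{eq:old_conv}
r=\max\bigg\{2,\ \frac{1}{1-\beta},\ \bigg\lceil\frac{\theta-2\beta(1-\theta)}{a}\bigg\rceil\bigg\}.
\end{equation}
\end{itemize}

\subsection{Contributions}

Our contributions in the three settings are the following:
\begin{itemize}
\item \textbf{Unconstrained sub-linear regime:} We prove the main theorem of \cite{TTS}, for the same design and decoder and for every $\theta\in(0,1)$, using first moments only. The proof gives an explicit error bound for finite $n$.
\item \textbf{Linear regime:} We deduce the FNR bound of \cite{TTS} from the same lemma.
\item \textbf{Size-constrained regime:} The lemma also yields a relaxation of \eqref{eq:old_ach}, apart from a boundary case at $\theta=0$ that must be excluded. A separate short argument strengthens \eqref{eq:old_conv}.
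\end{itemize}
None of the proofs relies on an earlier group testing result. Remarks~\ref{rem:ach} and~\ref{rem:conv} identify the ideas that come from earlier work.

\section{Main Results}

The design has two integer parameters $r$ and $s$, and consists of $r$ independent \emph{rounds}. In each round, the items are listed in a uniformly random order, and the list is cut into consecutive tests of size $s$. When $s$ divides $n$, this is the design of \cite{Bro20,TTS}. Otherwise, the last test in each round is smaller. In either case, $T=r\lceil n/s\rceil$. Our theorems are numbered to match their counterparts in \cite{TTS}.

\subsection{Unconstrained Testing in the Sub-Linear Regime}

The main theorem is the following, and is proved in Section~\ref{sec:sub}.

\begin{theorem}\label{thm:sub}
Let $k=\Theta(n^\theta)$ with $\theta\in(0,1)$. Take $s=\frac{n\log2}{k}$ and $r=c\log n$, each rounded up or down, where
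\begin{equation}\label{eq:c}
c>\frac{\max\{\theta,1-\theta\}}{\log 2}
\end{equation}
is a constant. Then DD has $P_e\to0$, and $T=(1+o(1))\frac{c}{\log2}k\log n$. In particular, for every $\epsilon>0$, it suffices to use $(1+\epsilon)\frac{\max\{\theta,1-\theta\}}{\log^22}k\log n$ tests.
\end{theorem}

\subsection{Approximate Recovery in the Linear Regime}

The next result is proved in Section~\ref{sec:lin}.

\begin{theorem}\label{thm:lin}
Let $k=pn$ with $p\in(0,1)$, fix $r$ and $s$, and set $q_0=1-(1-p)^{s-1}$. Then DD satisfies
\begin{equation}
\FNR\le(1+o(1))\Big(q_0+\frac{1-p}{p}\,q_0^r\Big)^r.
\end{equation}
\end{theorem}

\subsection{Size-Constrained Sub-Linear Regime}

The following two results are proved in Sections~\ref{sec:con} and~\ref{sec:converse} respectively. Recall that $a=(1-\theta)(1-\beta)$.

\begin{theorem}\label{thm:con}
Let $k=\Theta(n^\theta)$ with $\theta\in[0,1)$, and let $s=\rho=\Theta((n/k)^\beta)$ with $\beta\in(0,1)$. If the fixed positive integer $r$ satisfies
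\begin{equation}\label{eq:new_ach}
ra>\max\Big\{\theta,\ 1-\theta+\frac{\theta}{r}\Big\},
\end{equation}
then DD has $P_e\to0$ with $T=r\lceil n/\rho\rceil$ tests.
\end{theorem}

\begin{theorem}\label{thm:conv}
Let $k=\Theta(n^\theta)$ and $\rho=\Theta((n/k)^\beta)$ with $\theta,\beta\in(0,1)$, and set
\begin{equation}
r^*=\bigg\lceil\frac{\max\{\theta,1-\theta\}}{a}\bigg\rceil.
\end{equation}
For any $\epsilon\in(0,1)$, any non-adaptive design with at most $(1-\epsilon)r^*n/\rho$ tests, each of size at most $\rho$, has $P_e\to1$ under every decoder.
\end{theorem}

The appendix verifies that these statements contain \eqref{eq:old_ach} and \eqref{eq:old_conv}, with one exception. At $\theta=0$, condition \eqref{eq:old_ach} allows $r=\frac{1}{1-\beta}$, and we show there that DD can fail in this case. The appendix also proves the following.

\begin{corollary}\label{cor:gap}
For $\theta,\beta\in(0,1)$, condition \eqref{eq:new_ach} holds with $r=r^*+1$. If $\theta\ge\frac{2-\beta}{3-\beta}$ and $\theta/a$ is not an integer, then it holds with $r=r^*$, so that $r^*n/\rho$ is the exact threshold.
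\end{corollary}

\section{Achievability Analysis}

The distribution of each round is unchanged when the items are relabeled, so we may treat $\K$ as fixed. We call an item \emph{masked in round $j$} if its test in that round contains a defective other than itself. Let $M_j$ be the number of defectives masked in round $j$, and let $G=|\PD\setminus\K|$ be the number of non-defectives masked in every round.

\begin{lemma}\label{lem:main}
Suppose that $k\ge1$, $s\ge2$, and $k+s\le n$, and let $q=1-\big(1-\frac{k}{n-s}\big)^{s-1}$. For every $\delta>0$, the DD algorithm satisfies
\begin{align}
P_e&\le\frac{nq^r}{\delta k}+k(q+\delta)^r,\label{eq:pe}\\
\FNR&\le\PP[G>\delta k]+(q+\delta)^r.\label{eq:fnr}
\end{align}
\end{lemma}

\begin{proof}
There are three steps.
\begin{enumerate}
\item \textbf{Bound two means:} In a given round, an item has at most $s-1$ companions in its test, drawn without replacement from the other items. Each draw is defective with conditional probability at most $\frac{k}{n-s}$, so the item is masked with probability at most $q$. Since the rounds are independent,
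\begin{equation}\label{eq:means}
\E[M_j]\le kq,\qquad \E[G]\le nq^r.
\end{equation}

\item \textbf{Shuffle the defectives:} Let $\HH_j$ be the set of defectives whose test in round $j$ contains a second member of $\PD$. DD misses a defective precisely when it lies in all of $\HH_1,\dots,\HH_r$. A member of $\HH_j$ that is not masked in round $j$ is the only defective in its test, and shares that test with one of the $G$ non-defectives in $\PD$. The tests of a round are disjoint, so
\begin{equation}\label{eq:H}
|\HH_j|\le M_j+G.
\end{equation}

Now let $\pi_1,\dots,\pi_r$ be independent uniform permutations of $\K$, independent of the design $\X$. Form $\X'$ by replacing each defective $i$ with $\pi_j(i)$ in round $j$, for every $j$. For any fixed permutations, the rounds of $\X'$ are still independent and uniform. Hence $\X'$ has the same distribution as $\X$, and it suffices to analyze DD on $\X'$.

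Every test keeps its non-defectives and its number of defectives. Thus, the outcomes and $\PD$ are unchanged, and $\HH_j$ becomes $\pi_j(\HH_j)$. By the independence of the permutations, each $i\in\K$ satisfies
\begin{equation}\label{eq:product}
\PP[\text{DD misses $i$ on }\X'\mid\X]=\prod_{j=1}^r\frac{|\HH_j|}{k}\le\prod_{j=1}^r\frac{M_j+G}{k}.
\end{equation}

\item \textbf{Average over the design:} The event $G\le\delta k$ is determined by $\X$. Moreover, $M_1,\dots,M_r$ are independent, since $M_j$ depends only on round $j$. Therefore, \eqref{eq:product} and \eqref{eq:means} give
\begin{equation}\label{eq:avg}
\PP[\text{DD misses $i$ on $\X'$, and }G\le\delta k]\le\E\bigg[\prod_{j=1}^r\Big(\frac{M_j}{k}+\delta\Big)\bigg]\le(q+\delta)^r.
\end{equation}
Adding $\PP[G>\delta k]$ proves \eqref{eq:fnr}. To obtain \eqref{eq:pe}, sum \eqref{eq:avg} over $i\in\K$, and then add $\PP[G>\delta k]$, which is at most $\frac{nq^r}{\delta k}$ by Markov's inequality. \qedhere
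\end{enumerate}
\end{proof}

\begin{remark}\label{rem:ach}
\emph{(Comparison to existing techniques)} Analyzing DD through $G$ goes back to \cite{Ald14}. The counts $M_j$ and the per-round bound $(M_j+G)/k$ are from \cite{TTS}, where the symmetry among the defectives is also used within a single round. Our proof differs in two ways.

First, \cite{TTS} obtains a product over the rounds by conditioning on the outcomes, the set $\PD$, the counts $M_j$, and the placements of the cleared items in negative tests, and then checking that the rounds remain independent. In \eqref{eq:product}, the product comes directly from independent permutations. Random relabeling is itself a standard device; the point here is to apply it separately in each round.

Second, \cite{TTS} shows that all of the $M_j$ concentrate, which requires a covariance estimate. In \eqref{eq:avg}, we take the expectation of the product, so only their means are needed.
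\end{remark}

\subsection{Unconstrained Sub-Linear Regime (Theorem \ref{thm:sub})}\label{sec:sub}

Take $\delta=q/r$ in \eqref{eq:pe}. Since $(1+1/r)^r\le e$, we obtain
\begin{equation}\label{eq:finite}
P_e\le\frac{rn}{k}\,q^{r-1}+e\,k\,q^r.
\end{equation}
With $s=\frac{n\log2}{k}+O(1)$, we have $\frac{k}{n-s}\to0$ and $\frac{(s-1)k}{n-s}\to\log2$, so $q\to\frac12$. With $r=c\log n+O(1)$, both $q^{r-1}$ and $q^r$ are then $n^{-c\log2+o(1)}$. Hence,
\begin{equation}
P_e\le n^{1-\theta-c\log2+o(1)}+n^{\theta-c\log2+o(1)},
\end{equation}
which tends to zero by \eqref{eq:c}. Finally, $T=r\lceil n/s\rceil=(1+o(1))\frac{c}{\log2}k\log n$. This proves Theorem~\ref{thm:sub}.

\subsection{Linear Regime (Theorem \ref{thm:lin})}\label{sec:lin}

If $s=1$, then every item is tested alone and $\FNR=0$. Suppose that $s\ge2$, so that $q\to q_0>0$.

Fix two distinct non-defectives and one round. With probability $1-o(1)$, the two items lie in different tests of size $s$. Their $2(s-1)$ companions are then drawn without replacement from $n-2$ items, of which $pn$ are defective, so the companions' statuses converge in distribution to independent Bernoulli$(p)$ variables. Thus, each of the two items is masked with probability $q_0+o(1)$, and both are masked with probability $q_0^2+o(1)$.

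By the independence of the rounds, the first two moments of $G/(n-k)$ tend to $q_0^r$ and $q_0^{2r}$. It follows that $G/k\to g:=\frac{1-p}{p}q_0^r$ in probability. For any fixed $\delta>g$, \eqref{eq:fnr} now gives $\limsup_n\FNR\le(q_0+\delta)^r$. Letting $\delta$ decrease to $g$ proves Theorem~\ref{thm:lin}.

\subsection{Size-Constrained Sub-Linear Regime (Theorem \ref{thm:con})}\label{sec:con}

Here $q\le\frac{k\rho}{n-\rho}=O(n^{-a})$. Take $\delta=k^{-1/r}/\log n$ in \eqref{eq:pe}, and use $(q+\delta)^r\le2^r(q^r+\delta^r)$. This gives
\begin{equation}
P_e=O\Big(n^{1-\theta+\theta/r-ra}\log n+n^{\theta-ra}+(\log n)^{-r}\Big),
\end{equation}
which tends to zero by \eqref{eq:new_ach}. This proves Theorem~\ref{thm:con}.

\section{Converse Analysis for the Size-Constrained Setting}\label{sec:converse}

We now prove Theorem~\ref{thm:conv}. Fix the design. We may assume that the decoder is deterministic, since a randomized decoder is a mixture of deterministic ones. Let $d=r^*-1$. By the definition of $r^*$, we have $da<\theta$ or $da<1-\theta$, and we treat these cases in Parts I and II.

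\begin{remark}\label{rem:conv}
Looking for masked defectives among items that lie in few tests is the approach of \cite{Geb22,TTS}, which builds on \cite{Ald18,Coj20}. Counting outcome vectors is the classical method for converses \cite{Bal13}, and a masked defective is compared with a smaller defective set in \cite{Ald14,Ald17}. In \cite{Geb22,TTS}, independence is obtained by extracting items that are far apart in the test graph, which costs the term $2\beta(1-\theta)$ in \eqref{eq:old_conv}. We avoid this loss by reserving a private set of items for each test.
\end{remark}

Let $w=\lfloor\epsilon\rho/(2r^*)\rfloor$, so that $w=\Theta(\rho)$. Go through the tests in order. For test $t$, reserve a set $\W_t$ of $w$ of its items that have not yet been reserved, or all such items if fewer than $w$ remain. Let $\LL$ be the set of items that are never reserved and lie in at most $d$ tests.

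At most $Tw\le\epsilon n/2$ items are reserved, and at most $T\rho/r^*\le(1-\epsilon)n$ items lie in more than $d$ tests. Hence,
\begin{equation}\label{eq:L}
|\LL|\ge\epsilon n/2.
\end{equation}
The sets $\W_t$ are disjoint from each other and from $\LL$. If test $t$ contains an item of $\LL$, then $|\W_t|=w$, since that item was available and was not taken.

\subsection{Part I: The Case $da<\theta$}

Call a defective \emph{masked} if each of its tests contains another defective. If $\K$ has a masked defective, then its outcome vector is also produced by a set of size $k-1$. The sets that are decoded correctly have distinct outcome vectors, so at most $\binom{n}{k-1}$ of them have a masked defective. Dividing by $\binom nk$ gives
\begin{equation}\label{eq:count}
1-P_e\le\PP[\text{no defective is masked}]+\frac{k}{n-k+1}.
\end{equation}
It remains to show that a masked defective exists with probability $1-o(1)$.

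Let $\K'$ contain each item independently with probability $\nu=\frac{k}{2n}$. By Chebyshev's inequality, $|\K'|\le k$ with probability $1-o(1)$. In that case, generate $\K$ by adding uniformly random items to $\K'$ until there are $k$. Otherwise, draw $\K$ afresh. By symmetry, $\K$ is uniform.

For $i\in\LL$, let $A_i$ be the event that $i\in\K'$ and that $\K'$ meets $\W_t$ for every test $t$ containing $i$. If $A_i$ occurs and $\K'\subseteq\K$, then $i$ is a masked defective. Let $Z$ be the number of events $A_i$ that occur. Since $\nu w=\Theta(n^{-a})$, we have
\begin{equation}
\E[Z]\ge|\LL|\,\nu\,\big(1-(1-\nu)^w\big)^d=\Omega(n^{\theta-da})\to\infty.
\end{equation}
For distinct $i,i'\in\LL$ that share no test, $A_i$ and $A_{i'}$ are independent. Each $i\in\LL$ shares a test with at most $d\rho$ other items $i'\in\LL$. For these, $\PP[A_i\cap A_{i'}]\le\nu\,\PP[A_i]$, because the event $i'\in\K'$ is independent of $A_i$. Therefore,
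\begin{equation}
\Var[Z]\le(1+d\rho\nu)\,\E[Z]=(1+o(1))\,\E[Z].
\end{equation}
Chebyshev's inequality gives $\PP[Z=0]\to0$, and \eqref{eq:count} then gives $P_e\to1$.

\subsection{Part II: The Case $da<1-\theta$}

The count $m=|\K\cap\LL|$ is hypergeometric. Its mean is at least $\epsilon k/2$ by \eqref{eq:L}, and its variance is at most its mean. Hence, $m\ge\epsilon k/4$ with probability $1-o(1)$. Condition on any value of $\K\setminus\LL$ for which this holds.

The set $\K\cap\LL$ is now uniform over $\binom{|\LL|}{m}\ge\big(\frac{\epsilon n}{2k}\big)^m$ possibilities. The outcome vector is determined by the set of tests that it meets, and there are at most $dm$ such tests. Put $x=k\rho/n$, so that $xT\le r^*k$, and $x\le1$ for large $n$. The number of possible outcome vectors is at most
\begin{equation}
\sum_{\ell\le dm}\binom{T}{\ell}\le x^{-dm}(1+x)^T\le x^{-dm}e^{r^*k}\le\big(x^{-d}e^{4r^*/\epsilon}\big)^m.
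\end{equation}
Each outcome vector is decoded correctly for at most one possibility. Thus, the conditional probability of success is at most
\begin{equation}
\Big(\frac{2k}{\epsilon n}\,x^{-d}e^{4r^*/\epsilon}\Big)^m=\Big(O\big(n^{da-(1-\theta)}\big)\Big)^m=o(1),
\end{equation}
uniformly in the conditioning. This proves Theorem~\ref{thm:conv}.

\section{Conclusion}

We have derived the DD guarantees of \cite{TTS} from a single finite-size bound, obtained by shuffling the defectives independently in each round. For size-constrained tests, the achievability and converse constants now differ by at most one, and it remains to close this gap outside the range of Corollary~\ref{cor:gap}. Our proof uses the independence of the rounds, so it does not apply as it stands to a design drawn uniformly from all doubly-regular matrices.

\appendix[Comparison of the Size-Constrained Bounds]

We first note a convenient sufficient condition. If
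\begin{equation}\label{eq:suff}
ra>\theta\quad\text{and}\quad(r-1)a\ge1-\theta,
\end{equation}
then $ra\ge1-\theta+a>1-\theta+\theta/r$, so \eqref{eq:new_ach} holds.

\textbf{Achievability for $\theta>0$:} For $\theta\ge\frac12$, condition \eqref{eq:old_ach} is exactly \eqref{eq:suff}. For $0<\theta<\frac12$, it gives $ra\ge1-\theta\beta>1-\theta>\theta$. The inequality $ra>1-\theta$ means that $1-\beta>1/r$, and so
\[
ra\ge1-\theta+\theta(1-\beta)>1-\theta+\theta/r.
\]
Thus, \eqref{eq:new_ach} holds in both cases.

\textbf{Achievability for $\theta=0$:} Here \eqref{eq:new_ach} reads $r>\frac1{1-\beta}$, whereas \eqref{eq:old_ach} also allows equality. To see that equality cannot be allowed in general, take $k=1$, $n=\rho^2$, $\beta=\frac12$, and $r=2$. The two tests of the defective have no other item in common with probability at most
\[
\Big(1-\frac{\rho-1}{n-1}\Big)^{\rho-1}=\Big(1-\frac1{\rho+1}\Big)^{\rho-1}\to e^{-1}.
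\]
Any other common item belongs to $\PD$ and causes DD to miss the defective. Hence, $P_e\ge1-e^{-1}-o(1)$.

\textbf{Converse:} We have $r^*\ge\lceil\frac1{1-\beta}\rceil\ge2$ and $r^*\ge\lceil\theta/a\rceil$, so $r^*$ is at least each of the three terms in \eqref{eq:old_conv}.

\textbf{Proof of Corollary \ref{cor:gap}:} Since $r^*a\ge\max\{\theta,1-\theta\}$, the choice $r=r^*+1$ satisfies \eqref{eq:suff}. The assumption $\theta\ge\frac{2-\beta}{3-\beta}$ is equivalent to $\theta-a\ge1-\theta$. If in addition $\theta/a$ is not an integer, then $r^*a>\theta$ and $(r^*-1)a>\theta-a\ge1-\theta$. Hence, $r=r^*$ satisfies \eqref{eq:suff}, and Theorems~\ref{thm:con} and~\ref{thm:conv} match.

\end{document}
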